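# The Price of Anarchy of Simultaneous Auctions with Affiliated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers often offer many items through separate auctions held at the same time. These auctions are approximately efficient when valuations are independent, but can lose a polynomial factor under arbitrary correlation. Roughgarden, Syrgkanis and Tardos (2017) asked whether some form of affiliation restores a guarantee. We show that the standard form does. Suppose that bidders' signals are independent given a hidden real state and satisfy the monotone likelihood ratio property. Then every Bayes–Nash equilibrium of simultaneous first-price auctions with submodular bidders attains at least $1/8$ of the optimal welfare, however strong the correlation. With $n$ XOS bidders, the price of anarchy is $\Theta(\sqrt{\log n})$. The proofs treat each bidder's belief as the outcome of an interval test on the state. The guarantees are specific to the format and to the single state: the loss is polynomial in all-pay auctions, and also for XOS bidders whose values are affiliated through many states.

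> *"Can we bound the inefficiency of simple multi-item auctions with some form of affiliated private valuations?"* — *The Price of Anarchy in Auctions* (Roughgarden et al., 2017, Section 9.3, Question 8)

## 1 Introduction

Advertising impressions, timber tracts and used goods are commonly sold in many separate auctions at once. A buyer who regards the items as substitutes must decide where to bid before learning where competition will be weak. She may win too little, or pay for more than she needs. Even so, when valuations are independent and submodular, every equilibrium of simultaneous first-price auctions attains a $1-1/e$ fraction of the optimal welfare (Syrgkanis and Tardos, 2013).

Independence is hard to defend in these markets. Demand moves with conditions that no bidder observes exactly, and platforms that screen participants create further dependence. Yet the guarantee collapses under arbitrary correlation: with $n$ unit-demand bidders, the price of anarchy can be $\Omega(n^{1/6})$ (Feldman et al., 2013). This led Roughgarden et al. (2017) to ask the question above about affiliation, the usual model of positive dependence in auction theory.

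In this paper, we answer it for *one-factor affiliation*. A hidden real state describes the market, and bidders receive conditionally independent signals with monotone likelihood ratios. Each valuation is an arbitrary function of the bidder's signal and her private tastes. We show that the price of anarchy is at most $8$ for submodular bidders, a class that includes unit-demand bidders. The bound does not depend on the numbers of bidders and items or on the strength of the correlation. For fractionally subadditive (XOS) bidders, we show that the price of anarchy is $\Theta(\sqrt{\log n})$. Affiliation thus separates two classes that have the same price of anarchy under independence.

Our approach has a parallel in the analysis of prescreening by Sun et al. (2025). They observe that an admitted bidder's belief is her prior times an admission probability, which is an integral over a hidden cutoff. Given the cutoff, the admitted bidders are independent. A similar structure appears in our setting. Up to a factor of two, *every* signal with monotone likelihood ratios acts like a screening test that checks whether the state lies in a random interval. We then charge each item its largest median price over the intervals containing the true state. These charges cover the beliefs of all bidders at once, and their expected total is at most four times the revenue.

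We also mark the limits of this result. The all-pay auction is smooth, but it loses a factor $\Omega(\sqrt n)$ under one-factor affiliation, even with one item. Simultaneous first-price auctions with XOS bidders lose a polynomial factor if the matrix of item values is merely affiliated. Finally, we extend the guarantees to noisy prescreening, second-price auctions and subadditive bidders.

**Related Works.** Christodoulou, Kovács and Schapira (2016) initiated the equilibrium analysis of simultaneous auctions. With independent valuations, the first-price format has price of anarchy $e/(e-1)$ for submodular and XOS bidders and $2$ for subadditive bidders (Syrgkanis and Tardos, 2013; Feldman et al., 2013; Christodoulou, Kovács, Sgouritsa and Tang, 2016). We borrow from this literature the half-value deviation and the idea of bidding against the equilibrium price distribution. The lower bounds for correlated priors are due to Bhawalkar and Roughgarden (2011) and Feldman et al. (2013). They hide a cheap item among expensive ones, and our examples build on that device.

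The closest progress on the question is by Eden et al. (2021). They study interdependent values with unit-demand bidders and at least as many bidders as items. Under limited information asymmetry, they bound the inefficiency of a modified second-price format. Their dependence enters through the valuation functions, whereas we keep private values and correlate the types. For a single item, the bound $e/(e-1)$ survives arbitrary correlation (Syrgkanis and Tardos, 2013), and Trivedi et al. (2026) improve it when values are nearly independent given a *public* state. Hoefer et al. (2015) separate submodular from XOS bidders in a different model, with randomly available items. We know of no earlier constant bound for simultaneous first-price auctions under affiliation, even for unit-demand bidders.

Affiliation was introduced by Milgrom and Weber (1982). The conditionally independent form goes back to Wilson (1977) and is used empirically with private values (Li et al., 2000). Chi et al. (2019) show that affiliation can make all-pay auctions inefficient. Our item charges are a median version of the maximal function of Hardy and Littlewood (1930), of the kind studied by Strömberg (1979).

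**Organization.** Section 2 describes the model, and Section 3 analyzes beliefs. Section 4 contains the main results. Section 5 gives the two negative results, Section 6 the extensions, and Section 7 concludes. Appendix A builds the market used in the lower bounds, and Appendix B contains the remaining proofs.

## 2 Model Setup

There are $n$ risk-neutral bidders and a set $M$ of $m$ items. Bidder $i$ privately observes a type $T_i$, which determines a monotone valuation $v_i:2^M\to\mathbb R_+$ with $v_i(\emptyset)=0$. A valuation is *submodular* if $v(S\cup\{j\})-v(S)$ is non-increasing in $S$ for $j\notin S$. It is *XOS* if it is a maximum of non-negative additive functions. Every submodular valuation is XOS.

Each bidder submits a non-negative bid on every item. Each item goes to a highest bidder, who pays her bid. In a Bayes–Nash equilibrium, which may be mixed, the interim payoff $u_i(t)$ of almost every type $t$ is at least her payoff from any fixed bid vector.

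Let $\mathsf{OPT}<\infty$ be the expected optimal welfare. Given an equilibrium, let $\mathsf{Util}=\sum_i\mathbb E[u_i(T_i)]$, let $\mathsf{Rev}$ be the expected revenue, and let $\mathsf{SW}=\mathsf{Util}+\mathsf{Rev}$ be the expected welfare. The *price of anarchy* is the supremum of $\mathsf{OPT}/\mathsf{SW}$ over instances, tie-breaking rules and equilibria.

**Assumption 1 (One-factor Affiliation).** *There is a state $\Theta$ with law $\mu$ on a Borel subset of $\mathbb R$. Each type is a pair $T_i=(X_i,Z_i)$. The tastes $Z_i$ take values in arbitrary standard Borel spaces, and are independent of each other and of $(\Theta,X_1,\dots,X_n)$. Given $\Theta=\theta$, the real signals $X_i$ are independent, with densities $\ell_i(\cdot\mid\theta)$ relative to some $\sigma$-finite measures, and*

$$\ell_i(x'\mid\theta')\,\ell_i(x\mid\theta)\ \ge\ \ell_i(x'\mid\theta)\,\ell_i(x\mid\theta')\qquad\text{for all }x\le x',\ \theta\le\theta'.$$

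**Example 1.** Assumption 1 holds in each of the following cases.

1. The types are independent.
2. $X_i=\Theta+\varepsilon_i$, where the $\varepsilon_i$ are independent with log-concave densities and $\Theta$ has any law. Bidder $i$ might have unit demand and value item $j$ at $e^{X_i}Z_{ij}$.
3. Candidates with independent scores are prescreened by rank, and each admitted bidder knows her score $X_i$. The state is the highest rejected score, and $\ell_i(x\mid\theta)=f_i(x)\mathbf 1\{x\ge\theta\}/(1-F_i(\theta))$. This is the perfect predictor of Sun et al. (2025).

*Discussions on Model Assumptions.* Assumption 1 makes the signals affiliated. Bidders may be asymmetric, and valuations need not increase with signals, although they do in our lower bounds. We do not address the existence of equilibria. Our upper bounds apply to every equilibrium under any tie-breaking rule. Our first-price lower bounds use a fixed priority order on each item.

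*Notations and Glossary.* Let $P_j$ be the highest equilibrium bid on item $j$, and let $P_j^{-i}$ be the highest among bidders other than $i$. For a vector $a\in\mathbb R_+^M$, we write $a(S)=\sum_{j\in S}a_j$. A probability mass function $g$ is *affiliated* if $g(x\vee y)\,g(x\wedge y)\ge g(x)\,g(y)$ for all $x,y$.

## 3 Beliefs and Screening Prices

Fix an equilibrium, a bidder $i$ and a type $t$. Her posterior on the state is $\pi(d\theta)=L(\theta)\mu(d\theta)$, where $L$ is her normalized likelihood.

**Lemma 1 (Posterior Beliefs).** *There is a function $K\ge0$ such that every set $\{K>y\}$ is an interval and $K\le L\le 2K$ on the state space.*

Since $K=\int_0^\infty\mathbf 1\{K>y\}\,dy$, the belief is within a factor of two of a mixture of restrictions of the prior to intervals. In this sense $K$ plays the role of an admission probability. It also tells us how typical a state looks to the bidder. Define the *rank* of $\theta$ by

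$$U(\theta)=\pi\{\theta':K(\theta')\le K(\theta)\}.$$

By the probability integral transform, $\pi\{U\le r\}\le r$ for all $r\in[0,1]$.

We next define prices that do not depend on the bidder. For an interval $I$ with $\mu(I)>0$, let $\operatorname{med}_j(I)$ be the least $x\ge0$ with $\Pr(P_j>x\mid\Theta\in I)\le1/2$. The *screening price* of item $j$ in state $\theta$ is

$$q_j(\theta)=\sup\{\operatorname{med}_j(I): I\ni\theta,\ \mu(I)>0\}.$$

**Lemma 2 (Screening Prices).** *For every item $j$, $\mathbb E[q_j(\Theta)]\le4\,\mathbb E[P_j]$.*

The use of medians matters. With conditional means in their place, the inequality fails for every constant. The next lemma shows that screening prices are attainable under the bidder's own belief.

**Lemma 3 (Admission Events).** *For every state $\theta$ there is an event $E$, defined using an auxiliary independent uniform variable, such that $\Pr(E\mid t)\ge U(\theta)/2$ and*

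$$\Pr\big(E\cap\{P_j^{-i}\le q_j(\theta)\}\mid t\big)\ \ge\ \tfrac12\Pr(E\mid t)\qquad\text{for every item }j.$$

For a shading factor $\beta\in(0,1/2]$, define

$$A(\theta)=\max_{S\subseteq M}\Big[v_i(S)-\frac1\beta\sum_{j\in S}q_j(\theta)\Big],\qquad \Psi_{i,t}(r)=\sup\{A(\theta):U(\theta)\ge r\},$$

with $\sup\emptyset=0$. The function $\Psi_{i,t}$ is non-increasing and takes values in $[0,v_i(M)]$.

**Lemma 4 (Welfare Decomposition).** *Suppose that $\int_0^1\Psi_{i,t}(r)\,dr\le c\,u_i(t)+\delta\,v_i(M)$ for every $i$ and almost every $t$. Then*

$$(1-n\delta)\,\mathsf{OPT}\le c\,\mathsf{Util}+\frac1\beta\sum_j\mathbb E[q_j(\Theta)]\le c\,\mathsf{Util}+\frac4\beta\,\mathsf{Rev}.$$

What remains is a problem for a single bidder. An opportunity of rank $r$ is available with probability of order $r$. She must collect the opportunities of all ranks with one bid vector.

## 4 Simultaneous First-price Auctions

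### 4.1 Submodular Bidders

For $r\in(0,1)$, let $\tau_j(r)=\min\{x\ge0:\Pr(P_j^{-i}\le x\mid t)\ge r\}$ be the $r$-quantile of the competing bid on item $j$.

**Lemma 5 (Best Responses).** *If $v_i$ is submodular, then under any joint distribution of competing bids,*

$$u_i(t)\ \ge\ \frac12\int_0^1D(r)\,dr,\qquad\text{where }D(r)=\max_{S\subseteq M}\Big[v_i(S)-2\sum_{j\in S}\tau_j(r)\Big].$$

The bidder first selects items that are worth having at high price quantiles. She then lowers the quantile and adds items, bidding half of each item's marginal value. Submodularity ensures that her later bids never undermine her earlier ones. Combining this with Section 3 gives our main result.

**Theorem 1 (Constant Price of Anarchy).** *Under Assumption 1, every Bayes–Nash equilibrium with submodular bidders satisfies $\mathsf{OPT}\le8\,\mathsf{SW}$.*

The constant cannot be below $e/(e-1)$, which is already the worst case under complete information (Christodoulou, Kovács, Sgouritsa and Tang, 2016).

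### 4.2 XOS Bidders

An XOS bidder can also pursue several ranks at once, but she may then pay for bundles that do not add to each other's value. We determine the resulting loss up to a constant.

**Theorem 2 (Tight Bound for XOS Bidders).** *Under Assumption 1, the price of anarchy with $n$ XOS bidders is $\Theta(\sqrt{\log n})$. Specifically:*

1. *Every equilibrium satisfies $\mathsf{OPT}\le192\sqrt{\lceil\log_2 2n\rceil}\;\mathsf{SW}$.*
2. *For every integer $R\ge3$, there is an instance with $n=16^{R^2}+2$, with valuations non-decreasing in types, that has an equilibrium with $\mathsf{OPT}\ge (R/545)\,\mathsf{SW}$.*

Only about $\log n$ dyadic ranks matter. Shading by $\beta$ costs a factor $\beta\log n$ in wasted payments and a factor $1/\beta$ in the revenue term, and these balance at $\sqrt{\log n}$.

The lower bound is itself a prescreening model. Signals are independent draws conditioned to exceed a hidden cutoff. Each bidder faces about $\log n$ increasingly unlikely states, in which increasingly valuable bundles are cheap. Bidding for any of them makes her pay for stray items in the other states, so she bids for none.

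## 5 All-pay Auctions and Many Factors

The proofs above use the fact that losing bids cost nothing. Smoothness alone would not suffice. The single-item all-pay auction is $(1/2,1)$-smooth, and its price of anarchy under independence is at most $2$ (Syrgkanis and Tardos, 2013).

**Proposition 1 (All-pay Auctions).** *Under Assumption 1, the single-item all-pay auction has price of anarchy $\Omega(\sqrt n)$.*

Nor can Assumption 1 be replaced by affiliation of the item values.

**Proposition 2 (Many Factors).** *There are simultaneous first-price auctions with XOS bidders in which the matrix $(v_i(\{j\}))_{i,j}$ is affiliated, each valuation is a non-decreasing function of the bidder's row, each bidder observes exactly her row, and some equilibrium has $\mathsf{OPT}/\mathsf{SW}=\Omega(n^{1/3})$.*

In this example each block of items has its own state. A bidder knows that most blocks she likes are popular, but not which one is the exception.

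## 6 Extensions

### 6.1 Noisy Prescreening

Suppose that $N>n$ candidates have i.i.d. pairs $(T_i,S_i)$, where $S_i$ is an atomless score seen only by the seller. The joint law of type and score is arbitrary. The seller admits the $n$ highest scores and announces who is admitted. Sun et al. (2025) point out that the resulting prior is generally not affiliated. A constant guarantee holds nevertheless.

**Proposition 3.** *With submodular bidders, every equilibrium after prescreening attains at least $1/30$ of the optimal welfare of the admitted bidders.*

### 6.2 Second-price Auctions and Subadditive Bidders

Say that bidder $i$ *does not overbid* if her bids on every set $S$ sum to at most $v_i(S)$.

**Proposition 4.** *Suppose that Assumption 1 holds.*

1. *In simultaneous second-price auctions, equilibria without overbidding have $\mathsf{OPT}/\mathsf{SW}\le16$ for submodular bidders and $\mathsf{OPT}/\mathsf{SW}=O(\sqrt{\log n})$ for XOS bidders.*
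2. *Simultaneous first-price auctions with subadditive bidders have price of anarchy $O(\log m\sqrt{\log n})$.*

## 7 Closing Remarks

When bidders' values move with one hidden market condition, simultaneous first-price auctions remain approximately efficient, however strong the dependence. Each bidder's uncertainty is then essentially an interval, and intervals cannot hide much cheap supply.

Three questions remain. The exact constant in Theorem 1 lies between $e/(e-1)$ and $8$. We do not know the answer for affiliated scalar signals that have no one-factor representation. Finally, Proposition 2 uses XOS bidders, and we do not know whether submodular bidders tolerate many factors.

# Appendix

## A Auxiliary Results

Both first-price lower bounds use the following market. There are two *dealers* and $N$ *customers*. The items are a common *pool* and one *personal item* for each customer. Ties on pool items go to a dealer, and ties on a personal item go to its customer.

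Fix $\lambda>0$. A state determines a number $h_j\ge\lambda$ for each pool item $j$, which also has a parameter $\varphi_j\in(0,1/4]$. Dealers are additive and value only the pool. Each dealer draws a uniform $\zeta_j\in[0,1]$ for each pool item, independently of everything else. She values $j$ at $\lambda$ if $\zeta_j\le\sqrt{\varphi_j}$, and at $h_j$ otherwise. She observes nothing about the other dealer's draws.

A customer's type $t$ specifies a number $o\ge0$ and disjoint blocks $B$ of pool items with weights $a_B>0$. On each block, $\varphi_j$ equals a constant $\varphi_B$. If $e$ is her personal item, her valuation is the XOS function

$$v(S)=\max\Big\{o\,\mathbf 1\{e\in S\},\ \max_B a_B|S\cap B|\Big\}.$$

**Lemma A.1.** *Suppose that every block $B$ of every customer type $t$ satisfies:*

- *(C1) $a_B\Pr(h_j<2b\mid t)\le\varphi_Bb/2$ for all $j\in B$ and $b\in(\lambda,a_B)$;*
- *(C2) $\varphi_B|B|\ge1$ and $a_Be^{-\varphi_B|B|}\le\lambda/2$;*
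- *(C3) $o\ge9a_B\varphi_B|B|$.*

*Then there is an equilibrium in which all customers bid zero, and $\mathsf{SW}\le\sum_i\mathbb E[o_i]+\sum_j\mathbb E[h_j]$.*

*Proof.* Each dealer bids zero on personal items. On pool item $j$ she bids

$$h_j-(h_j-\lambda)\frac{\sqrt{\varphi_j}}{\max\{\zeta_j,\sqrt{\varphi_j}\}}.$$

This is the familiar equilibrium for two-point values (Maskin and Riley, 1985). She can play it knowing only her own value, by drawing $\zeta_j$ from its conditional law.

A dealer with value $\lambda$ bids $\lambda$, and cannot gain because her rival bids at least $\lambda$. A dealer with value $h_j>\lambda$ faces the distribution function $\sqrt{\varphi_j}(h_j-\lambda)/(h_j-b)$ on $[\lambda,\,h_j-\sqrt{\varphi_j}(h_j-\lambda)]$. Every bid above $\lambda$ in this range earns $\sqrt{\varphi_j}(h_j-\lambda)$, and no bid earns more.

A customer earns $o$ by bidding zero. Consider a deviation. Bids of at most $\lambda$ never win a pool item. Positive bids outside her blocks are useless, and so is a bid of at least $a_B$ on an item of $B$, which adds at most $a_B$ to her value. We may therefore assume that each positive bid $b_j$ is on an item of some block $B$ and lies in $(\lambda,a_B)$. Let $w_j$ be the probability that it wins. Both dealers bid $\lambda$ with probability at least $\varphi_B$, so $w_j\ge\varphi_B$.

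Call $j$ *discounted* if both dealers have $\zeta_j\le2\sqrt{\varphi_j}$, which has probability $4\varphi_j$. If $j$ is not discounted, its price is at least $h_j/2$, so winning it requires $h_j<2b_j$.

Call $j\in B$ *crowded* if more than $8\varphi_B|B|$ other items of $B$ are discounted. This event is independent of her type and of whether she wins $j$. By the Chernoff bound, it has probability at most $e^{-4\varphi_B|B|/3}$.

Each block contains at most $8\varphi_B|B|+1\le9\varphi_B|B|$ items that are discounted and not crowded. By (C3), her value is therefore at most $o$ plus the total weight of the items she wins that are undiscounted or crowded. By (C1) and (C2), item $j$ contributes to this weight, in expectation, at most

$$a_B\Pr(h_j<2b_j\mid t)+a_Be^{-\varphi_B|B|}w_j\ \le\ \frac{\varphi_Bb_j}2+\frac{\lambda w_j}2\ \le\ b_jw_j.$$

The right side is her expected payment for $j$, so the deviation earns at most $o$. The welfare bound holds because the dealers win the whole pool. ∎

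The lower bounds extend to all large $n$ by adding bidders who have zero valuations, bid zero and lose all ties.

## B Proofs

### B.1 Proofs for Section 3

**Proof of Lemma 1.** Let $x$ be the bidder's signal, and take states $\theta_1\le\theta_2\le\theta_3$. Integrate the inequality of Assumption 1 over signals at most $x$ for the pair $(\theta_1,\theta_2)$, and over signals at least $x$ for the pair $(\theta_2,\theta_3)$. This gives

$$\ell_i(x\mid\theta_2)\ge\ell_i(x\mid\theta_1)\Pr(X_i\le x\mid\theta_2),\qquad \ell_i(x\mid\theta_2)\ge\ell_i(x\mid\theta_3)\Pr(X_i\ge x\mid\theta_2).$$

One of the two probabilities is at least $1/2$. Hence $L(\theta_2)\ge\frac12\min\{L(\theta_1),L(\theta_3)\}$. Define

$$K(\theta)=\tfrac12\min\Big\{\sup_{\theta_1\le\theta}L(\theta_1),\ \sup_{\theta_3\ge\theta}L(\theta_3)\Big\},$$

where the suprema range over states. Then $K\le L\le2K$ on the state space. As the minimum of a non-decreasing and a non-increasing function, $K$ has intervals as its superlevel sets. ∎

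**Proof of Lemma 2.** Fix $x\ge0$. The set $\{q_j>x\}$ is the union of all intervals $I$ with $\mu(I)>0$ and $\Pr(P_j>x\mid\Theta\in I)>1/2$.

Countably many of these intervals have the same union. Indeed, the union of their interiors has a countable subcover. Every remaining point is either an atom of $\mu$, or an endpoint with a one-sided neighborhood inside that union. There are countably many such points. In particular, $q_j$ is measurable.

Take finitely many of the intervals, and discard redundant ones until none is left. Among three intervals with a common point, one is contained in the union of the other two. So each point now lies in at most two intervals, and

$$\mu\Big(\bigcup I\Big)\le\sum_I\mu(I)\le2\sum_I\Pr(P_j>x,\ \Theta\in I)\le4\Pr(P_j>x).$$

Passing to the limit gives $\mu\{q_j>x\}\le4\Pr(P_j>x)$. Now integrate over $x$. ∎

**Proof of Lemma 3.** Let $w(\theta')=\min\{K(\theta'),K(\theta)\}$, so that $w\le L$. With $\xi$ an independent uniform variable, let $E=\{\xi L(\Theta)<w(\Theta)\}$. By Lemma 1,

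$$\Pr(E\mid t)=\int w\,d\mu\ \ge\int_{\{K\le K(\theta)\}}K\,d\mu\ \ge\ \frac{U(\theta)}2.$$

Fix $j$ and put $h(\theta')=\Pr(P_j>q_j(\theta)\mid\Theta=\theta')$. Given $\Theta$, the other bidders' bids are independent of $T_i$. Since $P_j^{-i}\le P_j$, it follows that

$$\Pr\big(E\cap\{P_j^{-i}>q_j(\theta)\}\mid t\big)\le\int wh\,d\mu=\int_0^{K(\theta)}\int_{\{K>y\}}h\,d\mu\,dy.$$

For $y<K(\theta)$, the set $\{K>y\}$ is an interval containing $\theta$. By the definition of $q_j(\theta)$, the inner integral is at most $\mu\{K>y\}/2$. The right side is therefore at most $\frac12\int w\,d\mu$. ∎

**Proof of Lemma 4.** We have $A(\theta)\le\Psi_{i,t}(U(\theta))$. Under $\pi$, the rank stochastically dominates a uniform variable, and $\Psi_{i,t}$ is non-increasing. Hence

$$\mathbb E[A(\Theta)\mid t]\le\int_0^1\Psi_{i,t}(r)\,dr\le c\,u_i(t)+\delta\,v_i(M).$$

Let $S_i^*$ be bidder $i$'s bundle in an optimal allocation. Pointwise, $v_i(S_i^*)\le A(\Theta)+\beta^{-1}\sum_{j\in S_i^*}q_j(\Theta)$. Take expectations and sum over $i$. The bundles are disjoint and $\mathbb E[v_i(M)]\le\mathsf{OPT}$, which gives the first inequality. The second follows from Lemma 2 and $\mathsf{Rev}=\sum_j\mathbb E[P_j]$. ∎

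### B.2 Proofs for Section 4

**Proof of Lemma 5.** Fix an integer $Q\ge2$ and let $r_k=1-k/Q$. Start from $G=\emptyset$. In round $k=1,\dots,Q-1$, repeatedly add any item $j\notin G$ whose marginal value $v_i(G\cup\{j\})-v_i(G)$ exceeds $2\tau_j(r_k)$, and record that marginal value as $a_j$. The round ends when no such item remains. Let $G_k$ be the set at that point, and let $G_0=\emptyset$.

By submodularity and the stopping rule, every $S$ satisfies

$$v_i(S)\le v_i(G_k\cup S)\le v_i(G_k)+2\sum_{j\in S}\tau_j(r_k).$$

Hence $v_i(G_k)\ge D(r_k)$.

Bid $a_j/2$ on each added item and zero elsewhere, setting $a_j=0$ for the other items. By submodularity, any set $W$ that she wins has $v_i(W)\ge a(W)$, and she pays $a(W)/2$. An item added in round $k$ is won with probability at least $r_k$, because $a_j/2>\tau_j(r_k)$. Summing by parts,

$$u_i(t)\ge\frac12\sum_{k=1}^{Q-1}r_k\big(v_i(G_k)-v_i(G_{k-1})\big)=\frac1{2Q}\sum_{k=1}^{Q-1}v_i(G_k)\ge\frac1{2Q}\sum_{k=1}^{Q-1}D(r_k).$$

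Since $D$ is bounded and monotone, letting $Q\to\infty$ proves the claim. ∎

**Proof of Theorem 1.** Take $\beta=1/2$. If $U(\theta)\ge r>0$, Lemma 3 gives $\Pr(P_j^{-i}\le q_j(\theta)\mid t)\ge r/4$. Thus $\tau_j(r/4)\le q_j(\theta)$ for every $j$, and so $D(r/4)\ge\Psi_{i,t}(r)$. By Lemma 5,

$$\int_0^1\Psi_{i,t}(r)\,dr\le4\int_0^{1/4}D(r)\,dr\le8\,u_i(t).$$

Lemma 4 with $c=8$ and $\delta=0$ yields $\mathsf{OPT}\le8\,\mathsf{Util}+8\,\mathsf{Rev}=8\,\mathsf{SW}$. ∎

**Proof of Theorem 2(1).** Let $J=\lceil\log_2 2n\rceil$ and $\beta=1/(2\sqrt J)$. Fix $i$ and $t$. All probabilities in Steps 1 to 3 are conditional on $t$.

*Step 1: one clause for each rank.* For $k=1,\dots,J$, choose any state $\theta_k$ with $U(\theta_k)\ge2^{-k}$. Such states exist because $\pi\{U\le1/2\}\le1/2$. Let $S_k$ attain $A(\theta_k)$, and take an additive function below $v_i$ that agrees with $v_i$ on $S_k$. Set to zero its weights outside $S_k$, and its weights that are at most $q_j(\theta_k)/\beta$. The result $a^k$ satisfies

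$$a^k(S)\le v_i(S)\ \text{ for all }S,\qquad a^k(M)\ge A(\theta_k),\qquad \beta a_j^k>q_j(\theta_k)\ \text{ whenever }a^k_j>0.$$

Choose $\beta'<\beta$ so that the last inequalities hold with $\beta'$ and no positive number $\beta'a_j^k$ is an atom of $P_j^{-i}$. This is possible because the second requirement excludes only countably many values. Define

$$W_k=\sum_ja_j^k\,\mathbf 1\{P_j^{-i}<\beta'a_j^k\},\qquad Y=\max_kW_k.$$

*Step 2: a lower bound on $\mathbb E[Y]$.* The event of Lemma 3 for $\theta_k$ has probability at least $2^{-k}/2$. Conditional on it, $W_k$ lies in $[0,a^k(M)]$ and has mean at least $a^k(M)/2$. It is therefore at least $a^k(M)/4$ with conditional probability at least $1/3$. Consequently, for every $y>0$,

$$\Pr(4Y\ge y)\ \ge\max_{k:\,A(\theta_k)\ge y}\frac{2^{-k}}6\ \ge\ \frac1{12}\sum_{k:\,A(\theta_k)\ge y}2^{-k},$$

where an empty maximum is zero. Integrating over $y$ gives $\sum_k2^{-k}A(\theta_k)\le48\,\mathbb E[Y]$.

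*Step 3: an upper bound on $\mathbb E[Y]$.* Bidding $\beta'a^k$ earns at least $(1-\beta')\mathbb E[W_k]$, so $\mathbb E[W_k]\le2u_i(t)$. Bidding $\beta'\max_ka_j^k$ on each item $j$ yields value at least $Y$, and almost surely costs at most $\beta\sum_kW_k$. Hence

$$\mathbb E[Y]\le(1+2\beta J)\,u_i(t)=(1+\sqrt J)\,u_i(t).$$

*Step 4: summation.* Combine Steps 2 and 3 and take the supremum over the states $\theta_k$. Since $\Psi_{i,t}$ is non-increasing,

$$\int_0^1\Psi_{i,t}(r)\,dr\le\sum_{k=1}^J2^{-k}\Psi_{i,t}(2^{-k})+2^{-J}v_i(M)\le48(1+\sqrt J)\,u_i(t)+\frac{v_i(M)}{2n}.$$

Lemma 4 now gives $\mathsf{OPT}\le96(1+\sqrt J)\,\mathsf{Util}+16\sqrt J\,\mathsf{Rev}\le192\sqrt J\,\mathsf{SW}$. ∎

**Proof of Theorem 2(2).** We use the market of Appendix A with $d=R^2$ and $N=4^{2d}$.

*Information.* The state takes values in $\{0,\dots,4d\}$, with $\mu(\theta)\propto2^{-\theta}$. Each dealer's signal is $\Theta$, and her tastes are her draws $\zeta_j$. Customer $i$ observes $X_i=\min\{4d,\Theta+G_i\}$, where the $G_i$ are independent with $\Pr(G_i\ge g)=4^{-g}$ for $g=0,1,2,\dots$.

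The customers' likelihood is $c_x4^{\theta-x}\mathbf 1\{\theta\le x\}$, where $c_x=3/4$ for $x<4d$ and $c_{4d}=1$. So Assumption 1 holds. The posterior given $x$ is proportional to $2^\theta$ on $\{0,\dots,x\}$, and hence

$$\Pr(2^\Theta<2b\mid X_i=x)\le4b\,2^{-x}.$$

*Items and values.* For each $k=d+1,\dots,2d$, the pool has $N$ items of class $k$, divided into blocks of size $4^k$. The customers are divided into groups of size $4^k$, one for each block. Every customer thus has one block in each class. Set $\lambda=1/2$ and $h_j=2^\Theta$. For a customer with signal $x$ and her class-$k$ block $B$, set

$$a_B=R\,2^{x-k},\qquad\varphi_B=8R\,2^{-k},\qquad o=72R^2\,2^x.$$

All valuations are non-decreasing in types, and $\varphi_B\le4R\,2^{-d}\le1/4$.

*Equilibrium.* Condition (C1) holds because $a_B\cdot4b\,2^{-x}=\varphi_Bb/2$. Condition (C2) holds because $\varphi_B|B|=8R\,2^k\ge16R\,2^d$, while $a_B\le R\,2^{3d}$. Condition (C3) holds with equality. So Lemma A.1 applies. Since $\mathbb E[2^{G_i}]=3/2$, the expected equilibrium welfare in state $\theta$ is at most

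$$108\,dN2^\theta+dN2^\theta=109\,dN2^\theta.$$

*Optimal welfare.* Let $\theta\le2d-1$. A class-$k$ group contains a customer with signal exactly $\theta+k$ with probability

$$1-\big(1-\tfrac34\,4^{-k}\big)^{4^k}\ge1-e^{-3/4}>\tfrac12.$$

Give the block to such a customer, who values it at $4^kR\,2^\theta$. No customer receives two blocks, because her signal determines $k$. The expected optimal welfare in state $\theta$ is therefore at least $dNR\,2^\theta/2$.

Finally, $\mu(\theta)2^\theta$ is the same in all $4d+1$ states, so

$$\frac{\mathsf{OPT}}{\mathsf{SW}}\ge\frac{2d\cdot dNR/2}{(4d+1)\cdot109\,dN}\ge\frac R{545}.\qquad∎$$

### B.3 Proofs for Section 5

**Proof of Proposition 1.** Fix an integer $R\ge2$. Let $\Theta=1$ with probability $1/R$, and $\Theta=0$ otherwise. Two dealers observe $\Theta$, and have value $1$ if $\Theta=1$ and $1/R$ if $\Theta=0$. There are also $R^2$ customers. If $\Theta=1$, all have value $1/2$. If $\Theta=0$, each independently has value $1/2$ with probability $1/R^2$, and value zero otherwise. Assumption 1 holds, with values as signals.

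Let each dealer bid uniformly between zero and her value, and let the customers bid zero. A dealer earns zero from every bid in her range, and less from higher bids. A customer with value $1/2$ assigns probability at most $1/R$ to $\Theta=0$. A bid $b$ therefore wins with probability at most $b+(1/R)Rb=2b$, and earns at most zero. So this profile is an equilibrium. It has $\mathsf{SW}\le2/R$, whereas $\mathsf{OPT}\ge(1-1/e)/2$. ∎

**Proof of Proposition 2.** We use the market of Appendix A with an integer $R\ge4$ and $N=2R^3$. The pool consists of $N$ blocks of $R^2$ items. Each block is *popular* independently with probability $1/R$. Each customer is *drawn to* each block independently with probability $1/N$. She *wants* a block if it is popular or she is drawn to it, and she observes only which blocks she wants.

Wanted blocks have weight $a_B=R$. Set $o=9R^2$, $\lambda=1$ and $\varphi_j=1/R$. Let $h_j=2R$ on popular blocks and $h_j=1$ elsewhere. Dealers observe only their own values.

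*Affiliation.* For one block, consider the indicator that it is popular, the indicators that each customer wants it, and the indicators that each dealer values each of its items at $2R$. Given the first indicator, the others are independent and have monotone likelihood ratios. Products and marginals of affiliated functions are affiliated (Karlin and Rinott, 1980). So the customers' and dealers' indicators, over all blocks, are affiliated. Each entry of the value matrix is a constant or a strictly increasing function of one indicator, and every indicator appears. This map is injective and preserves $\vee$ and $\wedge$, so the matrix is affiliated.

*Equilibrium.* For $b\in(1,R)$, we have $h_j<2b$ only if the block is not popular. For a wanted block, this has posterior probability at most $R/N=1/(2R^2)$. This gives (C1). Conditions (C2) and (C3) follow from $\varphi_B|B|=R$. By Lemma A.1, there is an equilibrium with $\mathsf{SW}\le9NR^2+3NR^2=12NR^2$.

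*Optimal welfare.* Give a block to a customer if she is drawn to that block only, and no other customer is drawn to it. The expected number of such pairs is $N(1-1/N)^{2N-2}\ge N/e^2$, and each is worth $R^3$. Hence $\mathsf{OPT}/\mathsf{SW}\ge R/(12e^2)$, with $n=2R^3+2$. ∎

### B.4 Proofs for Section 6

**Proof of Proposition 3.** Normalize the scores to be uniform on $[0,1]$. Condition on the admitted set, and let $\Theta$ be the highest rejected score. Its law $\mu$ has density proportional to $\theta^{N-n-1}(1-\theta)^n$. Given $\Theta=\theta$, the admitted types are independent, each distributed as $T_i$ given $S_i>\theta$.

Let $\nu$ have density proportional to $\theta^{N-n-1}(1-\theta)^{n-1}$. The posterior of type $t$ is $L\,d\nu$, where $L(\theta)\propto\Pr(S_i>\theta\mid T_i=t)$ is non-increasing. Take $K=L$. Redefine $q_j(\theta)$ as the supremum, over $s\ge\theta$ with $s>0$, of the median of $P_j$ when $\Theta$ is drawn from $\nu$ conditioned on $[0,s]$.

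The sets $\{K>y\}$ are initial intervals and $\nu$ is atomless, so the proof of Lemma 3 applies with $\nu$ in place of $\mu$. The proof of Theorem 1 and the first inequality of Lemma 4 then give

$$\mathsf{OPT}\le8\,\mathsf{Util}+2\sum_j\mathbb E[q_j(\Theta)].$$

It suffices to show that $\mathbb E[q_j(\Theta)]\le15\,\mathbb E[P_j]$.

Fix $x\ge0$ and let $h(\theta)=\Pr(P_j>x\mid\Theta=\theta)$. The set $\{q_j>x\}$ is the union of the nested intervals $[0,s]$ on which the $\nu$-average of $h$ exceeds $1/2$. Fix one such interval. Write $\mathbb E_s$ for expectation under $\nu$ conditioned on it, and let $Y=1-\Theta$.

Under this law $Y$ has a log-concave density, so its survival function $\bar F$ is log-concave (Bagnoli and Bergstrom, 2005). Choose $y_0>0$ with $\bar F(y_0)=3/4$. Since $\bar F(0)=1$, we have $\bar F(y)\le(3/4)^{y/y_0}$ for $y\ge y_0$. Therefore

$$\mathbb E_s[Y]\le y_0\Big(1+\frac{3/4}{\ln(4/3)}\Big)<\frac{15}4\,y_0,\qquad \mathbb E_s[Yh]\ge y_0\Big(\mathbb E_s[h]-\frac14\Big)\ge\frac{y_0}4.$$

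Because $d\mu\propto(1-\theta)\,d\nu$, this gives $\mu[0,s]\le15\int_0^sh\,d\mu\le15\Pr(P_j>x)$. Take the supremum over $s$ and integrate over $x$. ∎

**Proof of Proposition 4.** (1) Any deviation earns at least as much under second-price payments as under first-price payments. The bounds in the proofs of Theorems 1 and 2(1) therefore hold with $\sum_j\mathbb E[P_j]$ in place of $\mathsf{Rev}$. Without overbidding, this sum is at most $\mathsf{SW}$. Since also $\mathsf{Util}\le\mathsf{SW}$, the claims follow.

(2) Let $\hat v_i$ be the maximum of all non-negative additive functions below $v_i$. It is XOS, and for monotone subadditive $v_i$ it satisfies $\hat v_i\le v_i\le O(\log m)\,\hat v_i$ (Dobzinski, 2007; Bhawalkar and Roughgarden, 2011). Apply the proof of Theorem 2(1) to $\hat v_i$, noting that each deviation earns at least as much under $v_i$. This bounds the optimal welfare under $\hat v$ by $O(\sqrt{\log n})\,\mathsf{SW}$, and $\mathsf{OPT}$ is larger by a factor of at most $O(\log m)$. ∎
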